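\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\F{\mathcal F}
\def\R{\mathcal R}
\def\LL{\mathcal L}
\def\bdy{\partial}
\def\PL{\operatorname{PL}}
\def\lk{\operatorname{lk}}

\title{Recursively Enumerable Families of Manifolds and Vertex Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cooper, Mavrakis and Patel proved that finite sets of local triangulations and compact branched manifolds describe the same families of compact PL $n$-manifolds. We determine these families: for every $n\ge2$, they are the recursively enumerable families that are closed under finite covers. When $n\ge3$, each of them is already described by a finite list of vertex links. For example, there is a finite set of triangulated $2$-spheres such that a closed $3$-manifold is hyperbolic if and only if it has a triangulation with all vertex links in this set.
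\end{abstract}

\maketitle

\section{Introduction}

A restriction on the local structure of a triangulation restricts the manifold that carries it. A closed surface with five triangles at each vertex is spherical, and one with seven is hyperbolic. On the other hand, Cooper and Thurston \cite{CT} found five vertex links that suffice to triangulate all closed orientable $3$-manifolds. It is natural to ask which families of manifolds can be singled out by such restrictions.

Cooper, Mavrakis and Patel \cite{CMP1} call a family of compact piecewise linear (PL) $n$-manifolds \emph{locally combinatorially defined} (LCD) if it consists of the manifolds that can be triangulated so that each vertex has a neighborhood from a given finite list of triangulated balls. They call it \emph{BM} if it consists of the manifolds that properly immerse into a given compact branched $n$-manifold. Their main theorem is that LCD and BM are equivalent. They announce, as part of a series based on the thesis of Mavrakis, that each of the eight Thurston geometries gives an LCD family. The case of Sol is proved in \cite{CMP2}, using a regular language of monodromies.

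This paper has two aims. One is to identify all the LCD families. The other is to shrink the balls as far as possible. Say that a family is \emph{link-defined} if it consists of the manifolds that can be triangulated with every vertex link in a given finite set. The links carry no labels or other decoration.

\begin{theorem}\label{main}
Let $n\ge2$ and let $\F$ be a family of compact connected PL $n$-manifolds, with or without boundary. The following are equivalent.
\begin{enumerate}
\item $\F$ is LCD.
\item $\F$ is BM.
\item $\F$ is recursively enumerable and closed under finite covers.
\end{enumerate}
If $n\ge3$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\F$ is link-defined.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is the theorem of \cite{CMP1}. The new content is that (3) implies (1) and (4). The restriction $n\ge3$ in (4) is necessary. Section~\ref{examples} shows this, and deduces that each Thurston geometry gives a link-defined family, as do the closed hyperbolic manifolds of any dimension $n\ge3$. It also gives families that are closed under finite covers but are not LCD. The sets of links we construct are very large, and we do not estimate their size.

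The proof has three parts. Section~\ref{bounded} shows that all compact PL $n$-manifolds have triangulations with a common bound on the vertex degrees. This is stated as known in \cite{CT} and \cite[\S1.1]{MW}; we give a proof that covers manifolds with boundary. In Section~\ref{computation}, each simplex of such a triangulation is finely subdivided and labeled with a description of the whole triangulation, its own position in it, and a computation that certifies membership in $\F$. A manifold that looks locally like these covers a member of $\F$. Sections~\ref{addresses} and~\ref{links} replace the labels by the shapes of vertex links.

Simulating a Turing machine by tiles goes back to Wang, Berger and Robinson \cite{Be,Ro}. Blocks that store their own position and compare it with their neighbors are used by Durand, Romashchenko and Shen \cite{DRS}. The use of colors is taken from \cite{CMP1}. Nevo, Santos and Wilson \cite{NSW} use the join of two long paths to make room for many independent local modifications, and we do the same.

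\section{Local Descriptions}\label{definitions}

Unless otherwise stated, manifolds are compact, connected and PL, and may have boundary. A \emph{family} is a set of PL homeomorphism types. A \emph{triangulation} is a finite connected simplicial complex whose vertex links are PL $(n-1)$-spheres or balls. Its $n$-simplices are \emph{chambers} and its $(n-1)$-simplices are \emph{facets}. The \emph{star} of a vertex is the union of the chambers that contain it, and isomorphisms of stars are required to preserve the central vertex. The chambers containing a given face are connected to each other through facets containing that face. Hence a triangulation is recovered from its chambers by gluing along common facets.

Following \cite{CMP1}, a \emph{local model} is a triangulated PL $n$-ball with a chosen vertex. A triangulation is \emph{modeled on} a set $\mathcal M$ of local models if each vertex $v$ has a simplicial neighborhood $U$ with $(U,v)$ isomorphic to an element of $\mathcal M$. The family of compact manifolds with such a triangulation is $\PL(\mathcal M)$, and the LCD families are those with $\mathcal M$ finite. Taking cones on links shows that a link-defined family is LCD.

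A family $\F$ is \emph{closed under finite covers} if every connected finite cover of a member is a member. It is \emph{recursively enumerable} if some algorithm lists triangulations of members of $\F$, with every member appearing at least once. PL homeomorphic complexes are related by stellar moves, by the theorem of Alexander and Newman \cite{Li}. So it is equivalent to ask for an algorithm that takes a finite complex as input and halts exactly when the complex triangulates a member of $\F$.

\begin{lemma}\label{necessary}
An LCD family is recursively enumerable and closed under finite covers.
\end{lemma}

\begin{proof}
Given a finite connected complex, one can check whether every vertex has a neighborhood isomorphic to one of the models. If so, the complex is a triangulation, because the models are PL balls. Thus the triangulations modeled on $\mathcal M$ can be listed. A triangulation lifts to a finite cover, and so do the model neighborhoods, since they are simply connected.
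\end{proof}

We use the following subdivision, due to Freudenthal \cite{Fr}. For an integer $L\ge1$ let
$$\Delta_L=\{(x_0,\dots,x_n)\in\RR^{n+1}: x_i\ge0,\ \textstyle\sum x_i=L\}.$$
The hyperplanes on which some sum $x_i+x_{i+1}+\dots+x_j$ is an integer triangulate $\Delta_L$. The vertices are the integer points. The edge vectors have entries in $\{-1,0,1\}$, and two vertices that differ by $e_i-e_j$ are adjacent. If $K$ is a complex in which the vertices of the simplices are consistently ordered, then subdividing every simplex in this way gives a complex $K_L$. The \emph{degree} of a complex is the largest number of edges at a vertex. The degree of $K_L$ is bounded in terms of that of $K$, independently of $L$.

\section{Triangulations of Bounded Degree}\label{bounded}

The main result of this section is Proposition~\ref{degree}. The first lemma is a combinatorial counterpart of the smooth regular neighborhoods of Hirsch \cite{Hi}.

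\begin{lemma}\label{regular}
For every $D$ there is $D'$ with the following property. If $K$ is a finite complex of degree at most $D$ and $A\subset|K|$ is a compact subpolyhedron, then a regular neighborhood of $A$ in $|K|$ is PL homeomorphic to a complex of degree at most $D'$.
\end{lemma}

\begin{proof}
Embed $K$ linearly in the interior of a Euclidean cube. Triangulate the cube so that a subdivision of $K$ is a subcomplex and $A$ is a full subcomplex. Let $g$ be the simplexwise linear function that is $0$ on the vertices in $A$ and $1$ on the others. Then $|K|\cap\{g\le\frac12\}$ is a regular neighborhood of $A$. We show that it is PL homeomorphic to $\{h\le\frac12\}$ for some function $h$ on $|K|$ that is linear on the simplices of some $K_L$. This suffices, because $\{h\le\frac12\}$ is a complex of convex cells, each a simplex of $K_L$ cut by a half-space or a hyperplane, and its barycentric subdivision has degree bounded in terms of $D$.

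Let $S=|K|\cap\{g=\frac12\}$. A point $x\in S$ is interior to a simplex $\tau$ that has vertices $a,b$ with $g(a)=0$ and $g(b)=1$. On the open star of $\tau$ in the cube, $g$ has derivative $1$ in the direction $u=b-a$. If $Q$ is a small polyhedral neighborhood of $x$ in $S$ and $\delta$ is small, then $(q,t)\mapsto q+tu$ identifies $Q\times[-\delta,\delta]$ with a neighborhood of $x$ in $|K|$ that lies in this open star. On it, $g=\frac12+t$. Cover $S$ by the interiors of finitely many such boxes $B_k=Q_k\times[-\delta,\delta]$, $1\le k\le m$, with directions $u_k$. The \emph{slope} of a function on a box refers to the $t$ direction.

Choose PL functions $\phi_k:|K|\to[0,1]$, supported in $\operatorname{int}(Q_k)\times(-\delta,\delta)$, and $0<\eta<\delta$, so that $\max_k\phi_k=1$ wherever $|g-\frac12|\le\eta$. Choose $0<\epsilon<\eta$ so that each $\epsilon\phi_k$ has slope between $-\frac12$ and $\frac12$ on every box. Convolving $g$ with a sufficiently narrow bump function gives a smooth function $G$ with $|G-g|<\epsilon/2$ on $|K|$, and with derivative $1$ in the direction $u_k$ near $B_k$. Let $h$ be the linear interpolation of $G$ on $K_L$. The simplices of the complexes $K_L$ have finitely many shapes up to scale, so $dh-dG$ tends to zero uniformly along them as $L\to\infty$. Hence, for large $L$, we have $|h-g|<\epsilon$, and $h$ has slope at least $\frac12$ on every box.

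Put $\psi_k=\epsilon\max(0,\phi_1,\dots,\phi_k)$ and define PL functions on $|K|$ by
$$g_k=\max\bigl(g-\psi_k,\ \min(h,\ g+\psi_k)\bigr).$$
Each $g_k$ is within $\epsilon$ of $g$ and has slope at least $\frac12$ on every box. Also $g_0=g$ and $\{g_m\le\frac12\}=\{h\le\frac12\}$. The sets $\{g_{k-1}\le\frac12\}$ and $\{g_k\le\frac12\}$ agree outside $B_k$. Inside $B_k$ they are the regions below the graphs of two PL functions $Q_k\to(-\delta,\delta)$ that agree near the frontier of $Q_k$. Triangulate $Q_k$ so that both functions are simplexwise linear. The two regions are then isomorphic complexes of prisms, so they are PL homeomorphic by a map that fixes the bottom and everything over the frontier of $Q_k$. Extend by the identity, and compose over $k$.
\end{proof}

The next lemma uses two classical facts. First, the classifying space $BPL$ of stable PL microbundles has finite fundamental group and finitely generated homotopy groups. Indeed this is true of $BO$, and the homotopy groups of $PL/O$ are finite \cite{HM,KM}. Second, if $k$ is large enough in terms of $n$, then a closed PL $n$-submanifold of codimension $k$ has a normal PL microbundle, and a stably trivial PL microbundle of rank $k$ over an $n$-complex is trivial \cite{HW}.

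\begin{lemma}\label{ambient}
For each $n$ there are $k$ and a compact PL $(n+k)$-manifold $V$ such that $M\times[0,1]^k$ embeds in the interior of $V$ for every compact PL $n$-manifold $M$.
\end{lemma}

\begin{proof}
By doubling, we may assume that $M$ is closed. By the first fact there is a finite complex $X$ with an $n$-connected map to $BPL$. Represent this map by a microbundle $\xi$ of large rank over an open regular neighborhood of $X$ in Euclidean space. Let $V$ be a regular neighborhood of $X$ in the total space of $\xi$. The stable tangent bundle of $V$ is $\xi$, so the stable tangent bundle of $M$ is pulled back from that of $V$ by some map $M\to\operatorname{int}V$. By general position we may take this map to be an embedding. By the second fact it has a normal microbundle, which is stably trivial and therefore trivial.
\end{proof}

\begin{proposition}\label{degree}
For each $n$ there is $D$ such that every compact PL $n$-manifold has a triangulation of degree at most $D$.
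\end{proposition}

\begin{proof}
A compact codimension-zero submanifold of the interior of a manifold is PL homeomorphic to its regular neighborhood. By Lemmas~\ref{regular} and~\ref{ambient}, $M\times[0,1]^k$ has a triangulation whose degree is bounded independently of $M$. Its boundary contains $M\times[0,1]^{k-1}$ as a codimension-zero submanifold, so Lemma~\ref{regular} applies again. After $k$ such steps we reach $M$.
\end{proof}

\section{Labels and Computation}\label{computation}

In this section we show that every family satisfying (3) can be described by labeled stars.

\begin{definition}
A \emph{labeling} of a triangulation assigns a label to each pair $(c,v)$, where $c$ is a chamber and $v$ is a vertex of $c$. A \emph{rule} $\R$ is a finite set of labeled stars. A labeled triangulation \emph{obeys} $\R$ if each of its stars is isomorphic, with labels, to an element of $\R$. The family of manifolds with such a triangulation is $\PL(\R)$.
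\end{definition}

The triangulations that obey a rule have bounded degree. So their vertices can be colored from a fixed finite palette in such a way that the vertices in each star have distinct colors. Adding such colors to the labels in all possible ways does not change $\PL(\R)$. We call the result a \emph{colored} rule.

\begin{lemma}\label{rule LCD}
If $n\ge2$ and $\R$ is a rule, then $\PL(\R)$ is LCD.
\end{lemma}

\begin{proof}
Assume that $\R$ is colored. Label each vertex by its color, and label each chamber $c$ by the function sending the color of $v$ to the label of $(c,v)$. Then $\R$ becomes a finite set of local models with labels on vertices and chambers. By \cite[Lemma 3.5]{CMP1}, the family described by such a set is LCD.
\end{proof}

\begin{theorem}\label{rule}
If $n\ge2$ and $\F$ is recursively enumerable and closed under finite covers, then $\F=\PL(\R)$ for some rule $\R$.
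\end{theorem}

\begin{proof}
By Proposition~\ref{degree} and barycentric subdivision, there is $D$ such that every member of $\F$ has a triangulation $T$ of degree at most $D$ with the following extra structure. Each vertex has a \emph{type} in $\{0,\dots,n\}$, and each chamber has one vertex of each type. Each chamber $\sigma$ has a \emph{shade} $\kappa(\sigma)$ in a fixed finite set, and distinct chambers that meet have distinct shades. The \emph{$i$-th facet} of $\sigma$ is the one opposite its vertex of type $i$. Let $\beta(\sigma)$ be the set of $i$ for which the $i$-th facet lies in the boundary.

We need a Turing machine with one tape, whose cells are numbered $0,1,2,\dots$. Its input has a \emph{main track} and tracks $0,\dots,n$, each of which is read up to its first blank. The head starts in cell $0$, in a state that records a shade $\kappa$ and a set $\beta\subset\{0,\dots,n\}$. The machine accepts exactly when:
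\begin{itemize}
\item the main track encodes a triangulation $T$ of a member of $\F$, with numbered vertices, and with types and shades as above;
\item track $i$ holds the number of a vertex of type $i$, and these vertices span a chamber $\sigma$ with $\kappa(\sigma)=\kappa$ and $\beta(\sigma)=\beta$.
\end{itemize}
Such a machine exists because $\F$ is recursively enumerable. It accepts by returning to cell $0$ and remaining there in an accepting state. Regard the state as part of the content of the cell under the head. Then the content of cell $s$ at time $t+1$ is determined by the contents of cells $s-1,s,s+1$ at time $t$. We also fix a finite set of Wang tiles that admits a tiling $\omega$ of $\ZZ^2$ but admits no doubly periodic tiling \cite{Be,Ro}.

Given $T$, fix an encoding of it. Choose $L$ so large that, for every chamber $\sigma$, the input describing $(T,\sigma)$ fits in cells $0,\dots,L$ and is accepted by time $L$. Write $W_\sigma(s)$ for the input letter in cell $s$. The types identify each $\sigma$ with $\Delta_L$. If $c\subset\sigma$ is a chamber of $T_L$ and $v$ is a vertex of $c$ with coordinates $x$, label $(c,v)$ by:
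\begin{enumerate}
\item[(a)] the residue of $x$ modulo $3$, and the set $\{i:x_i=0\}$;
\item[(b)] $\kappa(\sigma)$ and $\beta(\sigma)$;
\item[(c)] the Wang tile $\omega(x_1,x_2)$;
\item[(d)] the letters $F_i=W_\sigma(x_i)$ and $G_i=W_\sigma(L-x_i)$, for $0\le i\le n$;
\item[(e)] if $x_i=0$ for all $i>2$, the content of cell $x_0$ at time $x_2$ in the computation for $\sigma$.
\end{enumerate}
Let $\R$ be the set of labeled stars that occur, as $T$ and $L$ vary. The labels come from a finite set and the degrees are bounded, so $\R$ is finite. Clearly $\F\subset\PL(\R)$.

Now suppose that $K$ obeys $\R$. Any property of the complexes $T_L$ that can be checked one labeled star at a time also holds in $K$. Call a facet a \emph{wall of type $i$} if label (a) says that $x_i=0$ at all its vertices. Glue the chambers of $K$ along only those facets that are not walls, and call the components \emph{blocks}. In a block each vertex has a well-defined label, and its star is isomorphic to a labeled star in some $\Delta_L$. Label (b) is constant on a block.

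\medskip
\noindent\textbf{Claim 1:} Each block $B$ is isomorphic to some $\Delta_L$, compatibly with label (a).

\medskip
\noindent\textbf{Proof of claim:} The residues determine the edge vectors. So they define a map from $B$ to the flat torus $\RR^{n+1}/3\ZZ^{n+1}$ that is locally an isometric embedding. Such a map, from a compact length space to a complete nonpositively curved space, lifts to an isometric embedding of universal covers \cite[Proposition II.4.14]{BH}. Thus $\widetilde B$ is a closed convex subset of a hyperplane $\sum x_i=\text{constant}$, and $\pi_1B$ acts on it freely and cocompactly by integer translations. Each boundary facet of $\widetilde B$ lies in a hyperplane on which some $x_i$ attains its minimum. Hence $\widetilde B$ is defined by inequalities $x_i\ge c_i$, with $c_i\in3\ZZ$, for $i$ in some set $I$.

If $I$ is empty, then $\pi_1B$ has finite index in the lattice of integer vectors with sum zero. The labels (c) on a lattice plane parallel to $e_1-e_0$ and $e_2-e_0$ then form a doubly periodic tiling, which is impossible. If $i\in I$, then $\pi_1B$ preserves $x_i$, so $x_i$ is bounded on $\widetilde B$. But if some $j\notin I$, then $x_i$ is unbounded in the direction $e_i-e_j$. So $I=\{0,\dots,n\}$, and $B=\widetilde B$ is a translate of some $\Delta_L$. \hfill$\blacksquare$

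\medskip
\noindent\textbf{Claim 2:} There is a word $W_B$ such that $F_i=W_B(x_i)$ on $B$ for every $i$. The machine accepts $W_B$, followed by blanks, when it is started with the $\kappa$ and $\beta$ of $B$.

\medskip
\noindent\textbf{Proof of claim:} The letters $F_i$ and $G_i$ do not change along an edge on which $x_i$ is constant. So $F_i=f_i(x_i)$ and $G_i=g_i(x_i)$ for some functions $f_i,g_i$. For $i\ne j$ we have $F_i=G_j$ at the points where all other coordinates vanish, so $f_i(s)=g_j(L-s)$. Given $i$ and $k$, choose $j\notin\{i,k\}$, which is possible since $n\ge2$. This gives $f_i=f_k$. Call this function $W_B$.

On the triangle where label (e) is defined, use coordinates $(s,t)=(x_0,x_2)$. The row $t=0$ is the initial configuration with input $W_B$. The points $(s\pm1,t)$ and $(s,t+1)$ are adjacent to $(s,t)$, so each row follows from the one before according to the machine. Finally, the corner $(0,L)$ shows the accepting state. \hfill$\blacksquare$

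\medskip
Thus $B$ determines a triangulation $T_B$ of a member of $\F$, and a chamber $\sigma_B$ of $T_B$. Two adjacent walls in the $i$-th facet of $B$ lie in a common star of $K$. So either both are in $\bdy K$, or both are glued to walls of type $i$ of the same block by the same translation. Therefore the $i$-th facet of $B$ either lies in $\bdy K$, which happens exactly when $i\in\beta$, or is glued by one translation into the $i$-th facet of a block $B'$. By symmetry this translation is onto. So $B$ and $B'$ have the same size $L$, and the gluing preserves coordinates.

Across this facet, the letter $F_j$ with $j\ne i$ can change only in track $i$. Since $n\ge2$, the coordinate $x_j$ takes all the values $0,\dots,L$ on the facet. So $W_B$ and $W_{B'}$ agree outside track $i$. It follows that all the $T_B$ are equal to a single $T$, and that $\sigma_B$ and $\sigma_{B'}$ have the same $i$-th facet. The identifications $B\to\sigma_B$ therefore combine to give a simplicial map $f:K\to T_L$.

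The chambers in a star of $K$ are distinguished by their shades and residues, and $f$ preserves both. So $f$ is injective on the chambers of each star. It also takes adjacent chambers to adjacent chambers, and boundary facets to boundary facets. Since the chambers of a star are connected through facets, $f$ maps each star isomorphically onto a star. Hence $f$ is a finite covering, and $K$ triangulates a member of $\F$.
\end{proof}

\section{Addresses and Codes}\label{addresses}

From now on $n\ge3$ and $\R$ is a colored rule. The subdivisions used in \cite{CMP1} to remove labels create vertices whose link is the boundary of a simplex. Any set of links that contains this one admits $S^n$, so a different encoding is needed. This section prepares room for it.

Let $Z$ be any triangulation that obeys $\R$. A \emph{tile} is an isomorphism type of a chamber of such a $Z$, together with its labels and a record of which of its facets lie in the boundary. A \emph{flag} is a chamber of the barycentric subdivision of a tile. The set $\Sigma$ of flags is finite. Let $X$ be the barycentric subdivision of $Z$, and give the barycenter of a $k$-simplex type $k$. Each chamber of $X$ is a copy of a flag. Because of the colors, distinct chambers of $X$ that meet are copies of distinct flags.

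Fix an odd integer $N$ that is large in terms of $\R$. Subdivide each edge of $X$ with types $\{0,2\}$ into a path $P=p_0\cdots p_N$, where $p_0$ has type $0$. Subdivide each edge with types $\{1,3\}$ into a path $Q=q_0\cdots q_N$, where $q_0$ has type $1$. A chamber of $X$ with flag $s$ becomes the join $P*Q*\rho$, where $\rho=r_4\cdots r_n$ is spanned by its remaining vertices and is empty if $n=3$. Call the resulting triangulation $Y$. Its chambers have the form
$$p_{i-1}\,p_i\,q_{j-1}\,q_j\,r_4\cdots r_n\qquad(1\le i,j\le N).$$
The \emph{position} of this chamber is $(s,i,j)$. It lies in \emph{row} $(s,i)$ and in \emph{column} $(s,j)$. Its \emph{address} is its position together with the above naming of its vertices. An address identifies a chamber with a chamber of a subdivided tile.

The \emph{valence} of an $(n-2)$-face is the number of chambers containing it, doubled if the face lies in the boundary. The face is \emph{heavy} if its valence is at least $N$. In $Y$, the faces $p_{i-1}p_i\rho$ and $q_{j-1}q_j\rho$ have valence $4N$. They are interior, except possibly for the edges $p_{i-1}p_i$ when $n=3$. All other valences are even, at least $4$, and bounded independently of $N$.

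\begin{lemma}\label{reconstruct}
Suppose that every chamber of a triangulation $K$ is given an address. Call a vertex \emph{correct} if its star, with addresses, is isomorphic to a star in some $Y$. Assume that all vertices named $p_i$ or $r_k$ are correct. If $n=3$, assume also that all edges named $q_{j-1}q_j$ are interior and have valence $4N$. Then $K$ triangulates a member of $\PL(\R)$.
\end{lemma}

\begin{proof}
Every facet contains a correct vertex. So does every $(n-2)$-face, apart from the edges $q_{j-1}q_j$ when $n=3$. Glue the chambers of $K$ along the facets whose addresses are interior to a tile. Each component maps to one subdivided tile, and the interior $(n-2)$-faces have the same valence as their images. So the map is a covering over the complement of the boundary and the $(n-3)$-skeleton. This complement is connected and simply connected. Hence each component is a copy of a subdivided tile.

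Two adjacent small facets in a facet of this tile share a correct vertex. So either both lie in $\bdy K$, or both are glued to the same tile by the identification that preserves colors. Thus $K$ subdivides a space $Z'$ made by gluing tiles along whole facets. A vertex of $Z'$ is named $p_0$ and so is correct. Therefore the tiles around it are glued as in a star of $\R$. In particular, distinct faces at this vertex have distinct sets of colors. So $Z'$ is a simplicial complex, and it obeys $\R$.
\end{proof}

Addresses will be recorded by marks around the heavy faces.

\begin{definition}
A \emph{code} for a set of rows and columns assigns to each of them three integers $t,\ t+g,\ t+g+g'$ between $N/3$ and $2N/3$, with $7<g<g'$, so that no pair $(g,g')$ is used twice.
\end{definition}

Suppose that a cycle or path is divided into segments of length $N$. Suppose that each segment is numbered from one of its ends, and is marked at the three places that the code assigns to some row or column. Then the marks alone determine all these data. Indeed, two marks lie in the same segment exactly when they are at most $N/3$ apart, and the two gaps in a triple determine the row or column, the direction, and hence the numbering. We refer to this as \emph{reading the code}.

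\section{Vertex Links}\label{links}

\begin{theorem}\label{link thm}
If $n\ge3$ and $\R$ is a rule, then $\PL(\R)$ is link-defined.
\end{theorem}

We modify each $Y$ at certain marked places to obtain a triangulation $Y^*$ of the same manifold. Let $\LL$ be the set of isomorphism types of vertex links in all the $Y^*$. It is finite because the degrees are bounded. We must show that a triangulation $K$ with all links in $\LL$ triangulates a member of $\PL(\R)$.

For each vertex of $K$, fix an isomorphism of its link with a link in some $Y^*$, and call this its \emph{view}. The difficulty is that neighboring views are not assumed to be compatible. We first show that the modifications can be recognized in $K$ and undone, and then we read the code. Dimension three needs a different modification from the others.

\begin{proof}[Proof of Theorem~\ref{link thm} for $n\ge4$]
Choose a code for all the rows and columns such that $i+j\equiv0\pmod4$ for the integers $j$ assigned to row $(s,i)$, and $i+j\equiv2\pmod 4$ for the integers $i$ assigned to column $(s,j)$. This is possible because $2N|\Sigma|$ pairs $(g,g')$ are needed, while the number of available pairs of multiples of $4$ grows quadratically with $N$. For a row, mark the three facets $p_{i-1}p_iq_j\rho$. For a column, mark the three facets $p_iq_{j-1}q_j\rho$. These facets are interior, and by the congruences no chamber has two of them. Let $Y^*$ be the result of stellar subdivision at all the marked facets.

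The new vertex in a facet $\tau$ has link $\{a,b\}*\bdy\tau$, where $a$ and $b$ are the vertices on the two sides of $\tau$. Call a vertex \emph{small} if its link has this form, and call $a,b$ its \emph{poles}. Call an interior edge \emph{thin} if its link has at most $n+1$ vertices. Every edge at a small vertex is thin, with link $\bdy\Delta^{n-1}$ or $S^0*\bdy\Delta^{n-2}$.

Since $N$ is odd, the vertices of $Y$ can be properly colored with $n+1$ colors. Each color that occurs in the link of an interior face occurs there at least twice. So interior edges of $Y$ have at least $2(n-1)>n+1$ vertices in their links, and interior triangles have at least $2(n-2)>n-1$. These numbers do not decrease in $Y^*$. Hence, in $Y^*$, every thin edge and every triangle with link $\bdy\Delta^{n-2}$ contains a new vertex. No two new vertices are adjacent. This gives two statements about single links, which therefore hold in $K$.
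\begin{enumerate}
\item[(i)] If two edges of a triangle are thin, then their common vertex is small.
\item[(ii)] If a triangle $uvw$ has link $\bdy\Delta^{n-2}$, then $wu$ or $wv$ is thin.
\end{enumerate}

\medskip
\noindent\textbf{Claim:} Every thin edge of $K$ has exactly one small endpoint.

\medskip
\noindent\textbf{Proof of claim:} A thin edge $uv$ has link $\bdy\Delta^{n-1}$ or $S^0*\bdy\Delta^{n-2}$, so it lies in a triangle $uvw$ with link $\bdy\Delta^{n-2}$. By (ii) and (i), one of $u,v$ is small.

Suppose that both are. By (i), a chamber with two small vertices has only small vertices. Passing across facets shows that all vertices of $K$ are small. Now $y$ is a pole of $x$ exactly when the link of $xy$ has $n$ vertices, and each chamber at $x$ contains exactly one pole of $x$. So the vertices of a chamber are matched in pairs. The $(n-2)$-face that omits $y$ and $z$, seen from a vertex $x$ of that face, has valence $4$ if $x$ is matched with $y$ or $z$, and valence $3$ otherwise. Take $y$ and $z$ not matched with each other. Since $n+1\ge5$, both cases occur, which is a contradiction. \hfill$\blacksquare$

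\medskip
So small vertices are not adjacent, and the small neighbors of any other vertex $u$ are exactly the new vertices in its view. For each small $x$, replace its star $x*\{a,b\}*\bdy\tau$ by $\{a,b\}*\tau$, and mark $\tau$. The effect on $\lk(u)$ is determined by the link of the edge $ux$, since $n\ge4$. So it is the same as undoing the subdivision in the view of $u$. Taking $u\in\tau$ shows that $\tau$ was not already a simplex and is not created twice. We obtain a triangulation $K_0$ of the same manifold as $K$. The view of each vertex now identifies its star, and the marked facets containing it, with those of a vertex in some $Y$.

Thus each vertex of a chamber $\sigma$ of $K_0$ assigns an address to $\sigma$. All the vertices of a heavy face of $\sigma$ assign it the same position, since this is found by reading the code on the link of that face. Each vertex of $\sigma$ lies in a heavy face of $\sigma$, and any two $(n-2)$-faces of $\sigma$ meet because $n\ge4$. So every chamber has a well-defined position.

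In $Y$, the name of a vertex $z$ of $\sigma$ is determined by the positions of $\sigma$ and of the chamber across the facet opposite $z$. If their flags agree, the change in $i$ or $j$ identifies $z$. If not, the two flags, regarded as chains of sets of colors, differ in exactly one dimension $k$. Then $z=r_k$ if $k\ge4$, and otherwise $z$ is the vertex of $\sigma$ on $P$ or $Q$ nearest the end of type $k$. If there is no chamber across the facet, then $z=r_n$.

Hence, in $K_0$, all the vertices of $\sigma$ other than $z$ give $z$ the same name. These common names are distinct, since any two vertices are both named by a third. So $z$ gives itself the only name that is left, which is again its common name. Thus addresses are well defined and every vertex is correct. Lemma~\ref{reconstruct} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{link thm} for $n=3$]
Write $|uv|$ for the valence of an edge. We also call it the valence of $v$ in $\lk(u)$. The symbol $H$ stands for any heavy valence. Each chamber of $Y$ has two opposite heavy edges. Its other edges have valence $4$, unless both endpoints are vertices of $X$.

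\medskip
\noindent\emph{The marks.} Put $j_s=3$ if the $2$-face of the flag $s$ is a boundary facet of its tile, and $j_s=2$ otherwise. We mark certain positions $(s,i,j)$ as \emph{up} or \emph{down}, so that:
\begin{enumerate}
\item[(M1)] $j_s\le j\le N-1$, and at least one of $i,j$ lies in $[8,N-7]$;
\item[(M2)] any two marks, with equal or different flags, have $|i-i'|\ge7$ or $|j-j'|\ge7$;
\item[(M3)] each row has three down marks, in columns of the form $t,t+7,t+14$, and three up marks, which form a code for the rows;
\item[(M4)] for each $s$, column $j_s$ and every larger even column contain a mark.
\end{enumerate}
These can be chosen greedily. First, for each column required by (M4), choose a triple of down marks that meets it, and place the triple in an unused row. About $N/2$ rows or more are available, and (M2) excludes $O(|\Sigma|)$ of them. Next, give each remaining row a triple of down marks in its middle third, where (M2) excludes $O(|\Sigma|)$ columns. Finally, choose the up marks one row at a time. After $t$ is chosen near $N/3$, only $O(|\Sigma|N)$ of the quadratically many pairs $(g,g')$ are used or excluded.

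\medskip
\noindent\emph{The modification.} In a chamber of $Y$ with a marked position, put $(a,m)=(p_{i-1},p_i)$ if the mark is up, and $(a,m)=(p_i,p_{i-1})$ if it is down. We say that the mark \emph{points} from $a$ to $m$. Put $(c',b,c,b')=(q_{j-2},q_{j-1},q_j,q_{j+1})$, and let $a'$ be the vertex across the facet $mbc$ from $a$. The four chambers
\begin{equation}\label{four}
mabc,\qquad ma'bc,\qquad mab'c,\qquad mabc'
\end{equation}
form a ball. Replace it by the cone from a new vertex $x$ on its boundary $\Lambda$. Doing this at all the marked chambers gives $Y^*$.

In $\Lambda=\lk(x)$, the vertex $m$ has valence $6$, with neighbors $a,c',b,a',c,b'$ in cyclic order. The vertices $a,b,c$ have valence $5$ and span a triangle, and $a',b',c'$ have valence $3$. Every permutation of $a,b,c$ extends to a symmetry of $\Lambda$. The edges of $\Lambda$ have the following valences in $Y^*$:
\begin{equation}\label{table}
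\begin{gathered}
ma,\ ma',\ bc,\ bc',\ cb'\ \text{ are heavy},\qquad |mb|=|mc|=3,\qquad |ab|=|ac|=4,\\
|mb'|=|mc'|=|ab'|=|ac'|=|a'b|=|a'c|=5.
\end{gathered}
\end{equation}

Call a vertex \emph{small} if its link is isomorphic to $\Lambda$, and \emph{large} otherwise. A \emph{lune} in a link is the join of two heavy vertices, its \emph{poles}, with a path of vertices of valence $4$. In the link of each of the seven neighbors of $x$, the modification leaves one of three \emph{patterns}. Up to isomorphism, they are as follows.
\begin{enumerate}
\item[(A)] One triangle of a lune is stellarly subdivided. This gives a vertex of valence $3$ whose neighbors have valences $5,5,H$. This pattern occurs at $a',b',c'$, where $x$ is the vertex of valence $3$. It also occurs at $b$ and $c$, where $m$ is the vertex of valence $3$ and $x$ is one of its neighbors.
\item[(B)] Three consecutive triangles at one pole of a lune are replaced by a cone. The cone point is the \emph{center}, and its neighbors have valences $H,5,4,4,5$. This pattern occurs at $a$, with center $x$.
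\item[(C)] Two consecutive triangles at one pole of a lune are stellarly subdivided. Their common vertex on the path is the \emph{center}, and its neighbors have valences $H,5,3,H,3,5$. This pattern occurs at $m$, with center $x$.
\end{enumerate}
Two modifications that share a vertex come from different marked positions, because distinct chambers of $X$ that meet have distinct flags. So (M1) and (M2) imply that the non-heavy vertices of different patterns in a link are distinct and non-adjacent. They also imply that each lune continues past both ends of a pattern with a vertex of valence $4$.

Call a large vertex \emph{active} if its link has a pattern (C). In $Y^*$ these are the vertices on the paths $P$. By (M3), an active link has equally many patterns of each of the three kinds. The other large links have only patterns (A). By (M4), they have at least one if the vertex is interior.

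If $uvy$ and $uvz$ are two triangles of $\lk(w)$, write
$$w[uv,yz]=(|wu|,|wv|;\,|wy|,|wz|).$$
The following facts are read off from $\Lambda$ and the three patterns, so they hold in $K$.
\begin{enumerate}
\item[(F1)] Adjacent vertices of a link never have valences $(H,H)$ or $(6,6)$. The neighbors of a vertex of valence $3$ have valences $5,5,6$ in a small link, and $5,5,H$ or $5,6,H$ in a large link.
\item[(F2)] Suppose that $w[uv,yz]=(5,\alpha;3,\gamma)$. If $w$ is small, then $(\alpha,\gamma)$ is $(5,5)$ or $(6,3)$. If $w$ is large, then it is $(5,H)$, $(6,H)$ or $(H,4)$. Also, if $w[uv,yz]=(6,H;3,\gamma)$, then $\gamma=3$.
\item[(F3)] If $w$ is large and $w[uv,yz]$ has no heavy entry, then one of $u,v$ is the center of a pattern (B), the other has valence $4$, and $\{|wy|,|wz|\}=\{4,5\}$.
\item[(F4)] In cyclic order, the neighbors of an interior vertex of valence $6$ in a link have valences $(4,H,4,H,4,H)$, or $(3,5,3,5,3,5)$ if the link is $\Lambda$, or $(H,5,3,H,3,5)$ if the vertex is the center of a pattern (C).
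\end{enumerate}

\medskip
\noindent\textbf{Claim 1:} If $x$ is a small vertex of $K$, then $\lk(x)$ can be identified with $\Lambda$ so that \eqref{table} holds. Moreover, its seven neighbors are large, and $x$ appears in their links as described in (A), (B) and (C).

\medskip
\noindent\textbf{Proof of claim:} Choose any identification. The edges $xa',xb',xc'$ have valence $3$. By (F1), no edge of $\Lambda$ at $a'$, $b'$ or $c'$ has valence $3$ or $4$ in $K$. Apply (F4) to $x$ in $\lk(m)$. After a symmetry of $\Lambda$, the sequence
$$(|ma|,\ |mc'|,\ |mb|,\ |ma'|,\ |mc|,\ |mb'|)$$
is one of the three sequences in (F4), in the order written there.

Suppose that it is $(4,H,4,H,4,H)$. Then $b$ is large, since $|mb|=4$. In $b[xm,a'c']$ the last two entries are not $4$, and by (F1) they are not heavy. This contradicts (F3).

In the other two cases $|mb|=3$, so $mba'c'$ is a chamber, and
\begin{equation}\label{two}
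c'[mb,xa']=(5,|bc'|;\,3,|a'c'|),\qquad a'[mb,xc']=(|ma'|,|a'b|;\,3,|a'c'|).
\end{equation}

Suppose that the sequence is $(3,5,3,5,3,5)$. In $\lk(b)$, the vertex $m$ has valence $3$, and its neighbors have valences $5$, $|a'b|$ and $|bc'|$. So $|a'b|\ne|bc'|$ by (F1). Then (F2) and \eqref{two} force $a'c'$ to be heavy. By symmetry $a'b'$ is heavy. But $a',b',c'$ are the vertices of valence $5$ in $\lk(m)\cong\Lambda$, so they span a triangle. This contradicts (F1).

So the sequence is $(H,5,3,H,3,5)$, and $x$ is the center of a pattern (C) at $m$. By (F1), $|a'b|$ is $5$ or $6$. If it is $6$, then (F2) and \eqref{two} give $|a'c'|=3$ and then $|bc'|=6$, contrary to (F1) at $b$. So $|a'b|=5$. Now (F2) and \eqref{two} give $|a'c'|=4$, and then that $bc'$ is heavy. In particular $b$ is large. Applying (F2) to
$$b[xa',mc]=(5,5;\,3,|bc|)\qquad\text{and}\qquad b[xc',ma]=(5,H;\,3,|ab|)$$
shows that $bc$ is heavy and $|ab|=4$. By symmetry, $|a'c|=5$, the edge $cb'$ is heavy, and $|ac|=4$. Since $ma$ is heavy, $ac'$ is not. So (F3) applies to $a[xb,cc']$. It shows that $x$ is the center of a pattern (B) at $a$, and that $|ac'|=5$. Likewise $|ab'|=5$. This proves \eqref{table}, from which the five patterns (A) follow. \hfill$\blacksquare$

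\medskip
\noindent\textbf{Claim 2:} Every pattern in a link of $K$ comes from exactly one small vertex, as in Claim~1.

\medskip
\noindent\textbf{Proof of claim:} Uniqueness holds because small vertices are not adjacent. For existence, let $v$ be a vertex of valence $3$ in the link of a large vertex $u$. If $v$ is small, we are done with the pattern containing $v$. Suppose that $v$ is large, and let $w_1,w_2,w_3$ be the vertices of the link of $uv$. By (F1) we may number them so that $uw_1$ and $vw_2$ are heavy. By (F1) again, $w_3[uv,w_1w_2]$ has no heavy entry, and its first two entries are in $\{5,6\}$. So $w_3$ is small, by (F3). By \eqref{table}, $uv$ is the edge $mb$ or $mc$ of its link. Hence the pattern containing $v$ comes from $w_3$.

This accounts for all patterns (A) and (C). In particular, the total number of patterns (C) is the number of small vertices. Each link has as many patterns (B) as (C), and each small vertex is the center of one pattern (B). So these are all the patterns (B). \hfill$\blacksquare$

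\medskip
Replace the star of each small vertex by the four chambers \eqref{four}, and give $mabc$ a mark that points from $a$ to $m$. Each of the three new triangles contains $mb$ or $mc$. The links of these edges in $K$ have vertices $x,a',c'$ and $x,a',b'$. So the new triangles were not already present and are not created twice. We obtain a triangulation $K_0$ of the same manifold as $K$.

Consider the effect on the link of a large vertex. The effect on a pattern (B) or (C) is determined by the pattern, and so are the marked chamber and its direction. The effect on a pattern (A) is to delete the vertex of valence $3$, possibly renaming one of its neighbors. So the view of each vertex induces an isomorphism of its link in $K_0$ with a link in some $Y$. For an active vertex, this isomorphism respects the marks, with their directions, on the chambers containing it. In particular, each chamber of $K_0$ has exactly two heavy edges, and they are opposite.

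Every heavy edge at an active vertex carries marks pointing both ways, by (M3). So its other endpoint is the vertex $m$ of some mark, and is active too. Call such an edge active. Adjacent chambers have the same number of active edges, so this number is constant on $K_0$.

The number is not $2$. Otherwise all large vertices are active, and $K$ has equally many patterns (A) and (C). But Claim~2 shows that there are five times as many of the first kind, and there is at least one of the second.

The number is not $0$. Otherwise $K$ has no pattern (C), so no small vertex, and so no pattern (A). Then every vertex lies in the boundary. A boundary triangle contains a heavy edge, whereas all heavy edges at inactive vertices are interior.

So each chamber has exactly one active edge $uv$, and the views of $u$ and $v$ each assign it an address. They agree on which direction along $uv$ is down, because that is the only direction in which two marks are $7$ apart. Reading the code from the up marks on the link of $uv$ then shows that the two addresses are equal. With these addresses, the vertices named $p_i$ are the active ones, and they are correct. The edges named $q_{j-1}q_j$ are heavy edges at inactive vertices, so they are interior and have valence $4N$. Lemma~\ref{reconstruct} completes the proof.
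\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (1) and (2) are equivalent by \cite[Theorem 1.1]{CMP1}. Lemma~\ref{necessary} shows that (1) implies (3). Theorem~\ref{rule} and Lemma~\ref{rule LCD} show that (3) implies (1). If $n\ge3$, then Theorems~\ref{rule} and~\ref{link thm} show that (3) implies (4), and (4) always implies (1).
\end{proof}

\section{Examples}\label{examples}

We begin with the failure of (4) for surfaces. The family whose only member is the torus is LCD, by Theorem~\ref{main}. Suppose that it were link-defined. A triangulated torus has a vertex whose link is a cycle of length $3$, $4$, $5$ or $6$. In the first three cases this link alone triangulates the sphere, and in the last it triangulates the Klein bottle. So the family is not link-defined.

\begin{proposition}
For each $n\ge3$, the closed hyperbolic $n$-manifolds form a link-defined family. So do the closed $3$-manifolds that admit any given Thurston geometry. In particular, all these families are BM.
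\end{proposition}

\begin{proof}
The families are closed under finite covers, so we only need to enumerate them.

Closed triangulations can be listed, by using stellar moves to certify that links are spheres. For each one, ask whether there are edge lengths that make every chamber a nondegenerate hyperbolic simplex, with dihedral angles summing to $2\pi$ around every $(n-2)$-face. These conditions are semialgebraic in the hyperbolic cosines of the lengths, so the question is decidable by Tarski's theorem. A solution gives a hyperbolic structure. Indeed, by induction on $k\ge3$, the link of a face of codimension $k$ is a simply connected closed spherical manifold, and hence a round sphere. Conversely, every closed hyperbolic manifold has a geodesic triangulation, obtained by subdividing the Voronoi cells of a fine net.

For the other geometries we use \cite[Theorem 5.3]{Sc}. A closed $3$-manifold has a Sol structure exactly when it is finitely covered by a torus bundle with Anosov monodromy. These bundles can be listed, and so can the finite covers of any triangulation. A closed $3$-manifold has one of the remaining six geometries exactly when it is a Seifert fiber space in the sense of \cite{Sc}. The geometry is then determined by the Euler characteristic of the base orbifold and the Euler number. Seifert fiber spaces can be listed and triangulated from their Seifert invariants, which determine both numbers.
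\end{proof}

A single simply connected manifold satisfies (3). So, for example, there is a finite set of triangulated $3$-spheres such that the K3 surface, with its usual PL structure, is the only compact PL $4$-manifold that can be triangulated with these links. Condition (3) also shows that finite unions and intersections of LCD families are LCD.

Let $A$ be a set of primes that is recursively enumerable but not recursive. The family consisting of $S^3$ and the lens spaces $L(p,1)$ with $p\in A$ satisfies (3). Thus there is one fixed finite set of triangulated $2$-spheres for which no algorithm decides whether a given closed $3$-manifold can be triangulated with those links. Replacing $A$ by the complementary set of primes gives a family that is closed under finite covers but is not LCD.

Finally, let $n\ge4$. Finiteness of a finitely presented group can be certified by coset enumeration, so the closed $n$-manifolds with finite fundamental group form a link-defined family. Those with infinite fundamental group are also closed under finite covers, but they are not LCD. Otherwise both families would be recursively enumerable. Since a closed $n$-manifold with a given finitely presented fundamental group can be constructed effectively, finiteness of such a group would then be decidable, contrary to the Adian--Rabin theorem \cite{Ra}.

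\end{document}
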